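# One exact sequence for the K-theory of twisted multipullback quantum spheres and projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hajac, Nest, Pask, Sims and Zieliński computed the K-groups of the twisted multipullback quantum odd spheres and complex projective spaces. In the untwisted case they also showed that the associated line bundles are pairwise stably non-isomorphic. We derive all three results from one exact sequence, whose middle map is multiplication by $(1-t)^{N+1}$. The proof starts from the definitions, uses only the basic properties of K-theory, and treats all twists at once. It also determines the class of every associated line bundle for every twist.

## 1. Introduction

### The theorem

Fix $N\ge 1$ and a real antisymmetric matrix $\theta=(\theta_{jk})_{j,k=0}^N$, and put $\lambda_{jk}=\exp(2\pi i\theta_{jk})$. For $0\le n\le N+1$, let $T_n$ be the universal unital C\*-algebra generated by isometries $w_0,\dots,w_{n-1}$ satisfying

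$$
w_jw_k=\lambda_{jk}\,w_kw_j,\qquad w_j^*w_k=\overline{\lambda_{jk}}\,w_kw_j^*\qquad (j\ne k). \tag{1}
$$

The relations with $j<k$ imply those with $j>k$. Note that $T_0=\mathbb C$.

Put $T=T_{N+1}$ and $p_j=1-w_jw_j^*$, and let $I_j$ be the closed ideal of $T$ generated by $p_j$. The twisted multipullback sphere $C(S^{2N+1}_{H,\theta})$ of [1] is

$$
A=\Big\{(b_j)\in\bigoplus_{j=0}^N T/I_j\ :\ b_j\text{ and }b_k\text{ have the same image in }T/(I_j+I_k)\text{ for all }j,k\Big\}.
$$

The group $U(1)$ acts on all these algebras by $z\cdot w_j=zw_j$. An element $x$ has *degree* $m$ if $z\cdot x=z^mx$ for all $z$. Let $A_m$ be the space of elements of $A$ of degree $m$. As in [1], the projective space $C(\mathbb P^N_\theta(\mathcal T))$ is the fixed-point algebra $B=A_0$. For $\theta=0$ this quantum space was introduced in [2].

**Theorem.** *For every $N\ge1$ and every $\theta$:*

1. *$K_0(A)\cong\mathbb Z$, generated by $[1]$, and $K_1(A)\cong\mathbb Z$.*
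2. *$K_0(B)\cong\mathbb Z[t]/\big((1-t)^{N+1}\big)\cong\mathbb Z^{N+1}$ as abelian groups, and $K_1(B)=0$.*
3. *For each $m\in\mathbb Z$, the left $B$-module $A_m$ is finitely generated and projective, with class $t^m$. These modules are pairwise stably non-isomorphic, and $A_m$ is not stably free if $m\neq0$.*

### Previous results

The main theorem of [1] consists of the K-groups in parts 1 and 2 for all $\theta$, and the stable non-isomorphism in part 3 for $\theta=0$. Low-dimensional cases were treated in [3–6].

There are two later treatments of the line bundles, both for $\theta=0$. Sheu [7] starts from the presentation of $A$ obtained in [1] and uses groupoids to represent the $A_m$ by explicit projections. D'Andrea, Hajac, Maszczyk and Zieliński [8] obtain the classical description of $K_0(B)$ in terms of line bundles. They transport it from the Vaksman–Soibelman projective spaces, using graph algebras and a theory of quantum CW-complexes. The groups $K_*(T)$ are also known; see [9, 10].

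### What is new

The main contribution is the proof. We compute the K-theory of the fixed-point algebra of the "ball" $T$ *before* passing to the sphere. The result is $K_0(T^{U(1)})=\mathbb Z[t]$, where $t$ is induced by $x\mapsto w_0xw_0^*$. Each factor $p_j$ multiplies a class by $1-t$, and raising the degree of a line bundle multiplies its class by $t$. The theorem follows from these facts.

| Step | Proof in [1] | Proof here |
|---|---|---|
| $A$ is $T$ modulo the compacts | Twisted higher-rank graph algebras and their gauge-invariant uniqueness theorem | A product of ideals |
| Part 1 | Künneth theorem and a deformation-invariance theorem | Sequence (5) with $t=1$ |
| Part 2 | An equivariant filtration and a gauge trick, then a twisted version of both | The same sequence (5) |
| Part 3 | Chern–Galois theory, a comparison theorem for pullbacks, and an external index computation for $N=1$ | The identity $[A_{m+1}]=t[A_m]$ |

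To my knowledge, part 3 is new for $\theta\ne0$.

The homotopy in Section 2 is Pimsner's [14], which goes back to Pimsner–Voiculescu [11] and Cuntz [13]. We give it in full and adapt it to fixed-point algebras. Obtaining $(1-t)^{N+1}$ as an Euler class follows the classical calculation in equivariant K-theory [15]; see [16] for a noncommutative instance.

The only facts about K-theory that we assume are homotopy invariance, additivity on orthogonal homomorphisms, stability, continuity, split exactness and the six-term sequence [17]. No result of [1] is used.

### Conventions

Ideals are closed, and tensor products are minimal. Throughout, **$G$ is either the trivial group or $U(1)$**, so that $A^G$ is either $A$ or $B$.

By (1), for $j\neq k$ each of $w_j,w_j^*$ commutes up to a phase with each of $w_k,w_k^*$, and commutes exactly with $p_k$. Hence $q_0=1$ and $q_n=p_0\cdots p_{n-1}$ are invariant projections, and

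$$
q_{n+1}=q_n-w_nq_nw_n^* . \tag{2}
$$

We write $q=q_{N+1}$.

## 2. Adjoining an isometry does not change K-theory

We first recall Cuntz's difference construction [12]. Suppose that two \*-homomorphisms $\alpha,\beta:C\to M$ agree modulo an ideal $I$ of $M$. The algebra $\{(x,y)\in M\oplus M: x-y\in I\}$ maps onto $M$ by $(x,y)\mapsto y$. This map splits and has kernel $I\oplus0$. Therefore $(\alpha,\beta)_*-(\beta,\beta)_*$ defines a map

$$
[\alpha,\beta]:K_*(C)\to K_*(I).
$$

Three properties are immediate from the definition:

- It is natural in $C$ and in the pair $(M,I)$.
- It is unchanged by a homotopy of $\alpha$ through homomorphisms that agree with $\beta$ modulo $I$.
- If $\gamma:C\to I$ is a homomorphism orthogonal to $\beta$, then $[\beta+\gamma,\beta]=\gamma_*$.

**Lemma 1.** *Let $0\le n\le N$, with $n\ge1$ if $G=U(1)$. The map $\iota:T_n\to T_{n+1}$, $w_j\mapsto w_j$, induces an isomorphism $K_*(T_n^G)\to K_*(T_{n+1}^G)$.*

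*Proof.* Write $D=T_n$ and $E=T_{n+1}$. Let $\mathcal K\subset\mathcal L$ be the compact and the bounded operators on $\ell^2(\mathbb N)$. Let $e_{ab}$, for $a,b\ge0$, be the matrix units, put $e=e_{00}$, and let $S$ be the unilateral shift.

Let $U(1)$ act on $\mathcal L$ by conjugation with $\operatorname{diag}(1,z,z^2,\dots)$, so that $S$ has degree 1, and diagonally on tensor products. (Continuity of the action on $\mathcal L$ is not needed.) The homomorphisms in Steps 1 and 2 preserve the degrees of the generators, so they restrict to $G$-fixed points. The induced maps on K-theory always refer to these restrictions.

For $C=D,E$, define $\varepsilon_C:C\to C\otimes\mathcal K$ by $\varepsilon_C(x)=x\otimes e$.

*Step 1: a map backwards.* For $j<n$, put $\Lambda_j=\operatorname{diag}(1,\lambda_{jn},\lambda_{jn}^2,\dots)$. These commuting unitaries satisfy

$$
\Lambda_jS=\lambda_{jn}S\Lambda_j,\qquad \Lambda_j^*S=\overline{\lambda_{jn}}S\Lambda_j^*,\qquad \Lambda_je=e\Lambda_j=e.
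$$

So the universal property gives a homomorphism

$$
\varphi:E\to D\otimes\mathcal L,\qquad \varphi(w_j)=w_j\otimes\Lambda_j\quad(j<n),\qquad \varphi(w_n)=1\otimes S .
$$

Restricting $S$ and the $\Lambda_j$ to the range of $1-e$ gives a second, nonunital, homomorphism

$$
\psi:E\to D\otimes\mathcal L,\qquad \psi(w_j)=w_j\otimes\Lambda_j(1-e)\quad(j<n),\qquad \psi(w_n)=1\otimes S(1-e).
$$

The two agree modulo $D\otimes\mathcal K$, since they do so on generators. Put

$$
\delta=[\varphi,\psi]:K_*(E^G)\to K_*\big((D\otimes\mathcal K)^G\big).
$$

We claim that

$$
\delta\circ\iota_*=(\varepsilon_D)_*,\qquad (\iota\otimes\mathrm{id})_*\circ\delta=(\varepsilon_E)_* . \tag{3}
$$

The first identity holds because $\varphi\iota$ is the orthogonal sum $\psi\iota+\varepsilon_D$.

*Step 2: the rotation.* In $E\otimes\mathcal L$, for $0\le s\le\pi/2$, put

$$
X_s=1\otimes S(1-e)+(\cos s)\,(1\otimes Se)+(\sin s)\,(w_n\otimes e).
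$$

The three summands have orthogonal ranges, so

$$
X_s^*X_s=1\otimes(1-e)+(\cos^2s+\sin^2s)(1\otimes e)=1.
$$

For $j<k=n$, the relations (1) are linear in $w_n$. They hold when $w_j$ is replaced by $w_j\otimes\Lambda_j$ and $w_n$ by any one of the three summands. Each summand has degree 1. Hence

$$
\Phi_s(w_j)=w_j\otimes\Lambda_j\quad(j<n),\qquad \Phi_s(w_n)=X_s
$$

defines a homotopy of equivariant homomorphisms $E\to E\otimes\mathcal L$. All of them agree with $\Psi=(\iota\otimes\mathrm{id})\psi$ modulo $E\otimes\mathcal K$. At the ends, $\Phi_0=(\iota\otimes\mathrm{id})\varphi$, and $\Phi_{\pi/2}$ is the orthogonal sum $\Psi+\varepsilon_E$. Thus

$$
(\iota\otimes\mathrm{id})_*\circ\delta=[\Phi_0,\Psi]=[\Psi+\varepsilon_E,\Psi]=(\varepsilon_E)_*,
$$

which proves (3).

*Step 3: removing $\mathcal K$.* For $C=D,E$, define an endomorphism $\rho$ of $C\otimes\mathcal K$ as follows. If $G$ is trivial, let $\rho=\mathrm{id}$. If $G=U(1)$, then $w_0\in C$ because $n\ge1$, and we let

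$$
\rho(x\otimes e_{ab})=w_0^a\,x\,w_0^{*b}\otimes e_{ab}.
$$

This is conjugation by the isometry $\operatorname{diag}(1,w_0,w_0^2,\dots)$. It intertwines the diagonal action with the action on the first factor alone.

In both cases $\rho$ maps $(C\otimes\mathcal K)^G$ into $C^G\otimes\mathcal K$, fixes each $x\otimes e$, and commutes with $\iota\otimes\mathrm{id}$. Composing $\rho_*$ with the stability isomorphism therefore gives maps $r_C:K_*((C\otimes\mathcal K)^G)\to K_*(C^G)$ such that

$$
r_C\circ(\varepsilon_C)_*=\mathrm{id},\qquad \iota_*\circ r_D=r_E\circ(\iota\otimes\mathrm{id})_* .
$$

By (3), $r_D\circ\delta$ is a two-sided inverse of $\iota_*$. ∎

## 3. The sphere is the ball modulo the compacts

Let $J$ be the ideal of $T$ generated by $q$. For $\mu\in\mathbb N^{N+1}$, write $w^\mu=w_0^{\mu_0}\cdots w_N^{\mu_N}$ and $|\mu|=\sum_j\mu_j$.

**Lemma 2.** *The equivariant map $T\to A$, $x\mapsto(x+I_j)_j$, is surjective with kernel $J$. The elements $w^\mu q\,(w^\nu)^*$ are nonzero matrix units whose span is dense in $J$.*

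*Proof.* Recall that a finite intersection of ideals in a C\*-algebra equals their closed product.

*Surjectivity.* Suppose that $b\in A$ has $b_j=0$ for all $j<k$. Then $b_k\in T/I_k$ lies in the image of $I_j$ for each $j<k$. It therefore lies in the product of these images, and so lifts to some $x\in I_0\cdots I_{k-1}$. (For $k=0$, take any lift.) Subtracting the image of $x$ from $b$ makes the coordinates $0,\dots,k$ vanish. Doing this for $k=0,\dots,N$ reduces any element of $A$ to zero.

*Kernel.* Fix $n\le N$. Up to a phase, every word in the generators and their adjoints has the form $xy$, where $x$ involves only the index $n$ and $y$ involves only other indices. Then

$$
q_n\,xy\,p_n=x\,q_np_n\,y=x\,q_{n+1}\,y .
$$

So the product of the ideals generated by $q_n$ and by $p_n$ is the ideal generated by $q_{n+1}$. By induction, the kernel $\bigcap_jI_j=I_0\cdots I_N$ equals $J$.

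*Matrix units.* We have $w_j^*q=0$ for all $j$. Up to a phase, multiplying $w^\mu q$ on the left by $w_j$ raises $\mu_j$ by one. Multiplying by $w_j^*$ lowers $\mu_j$ by one, or gives zero if $\mu_j=0$. Hence the $w^\mu q$ span a dense subspace of $Tq$, and $(w^\mu q)^*(w^\nu q)=0$ for $\mu\ne\nu$. For $\mu=\nu$ this product is $q$. So the $w^\mu q\,(w^\nu)^*$ are matrix units with dense span in $J$.

Finally, the map $\varphi:T_{n+1}\to T_n\otimes\mathcal L$ of Section 2 sends $q_{n+1}$ to $q_n\otimes e$. Induction from $q_0=1\in\mathbb C$ gives $q\neq0$. ∎

## 4. Proof of the theorem

We keep the names $w_j$ and $q_n$ for their images in $A$. By Lemma 2 and averaging over $G$, the sequence

$$
0\to J^G\to T^G\to A^G\to0 \tag{4}
$$

is exact. The endomorphism $x\mapsto w_0xw_0^*$ acts compatibly on its three terms. Write $t$ for the induced map on their $K_0$-groups.

### The exact sequence

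Put $R=\mathbb Z[t]/(t-1)=\mathbb Z$ if $G$ is trivial, and $R=\mathbb Z[t]$ if $G=U(1)$.

**Claim.** *The groups $K_0(T^G)$ and $K_0(J^G)$ are free $R$-modules of rank one, generated by $[1]$ and $[q]$ respectively. The groups $K_1(T^G)$ and $K_1(J^G)$ vanish.*

Suppose that $G$ is trivial. Lemma 1 reduces $T$ to $T_0=\mathbb C$, and Lemma 2 gives $J\cong\mathcal K$ with $q$ of rank one. The map $t$ is the identity, since $w_0fw_0^*$ is equivalent to $f$ for every projection $f$.

Suppose that $G=U(1)$. Lemma 1 reduces $T^G$ to $T_1^G$. The algebra $T_1$ is the closed span of the $w_0^aw_0^{*b}$. By averaging, $T_1^G$ is the closed span of the strictly decreasing projections $w_0^dw_0^{*d}$, $d\geq0$. The first $r$ of them span a copy of $\mathbb C^r$ and give a basis of its $K_0$-group. By continuity, $K_1(T_1^G)=0$ and the classes $t^d[1]$ form a basis of $K_0(T_1^G)$.

Similarly, $J^G$ is the closed span of the matrix units with $|\mu|=|\nu|$. It is thus a direct sum of full matrix algebras indexed by $d=|\mu|\ge0$. The $d$-th summand contains the minimal projection $w_0^dqw_0^{*d}$, whose class is $t^d[q]$. This proves the claim.

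The partial isometry $w_nq_nw_0^*$ is invariant, so in $K_0(T^G)$ we have

$$
[w_nq_nw_n^*]=[w_0q_nw_0^*]=t[q_n].
$$

By (2), $[q_{n+1}]=(1-t)[q_n]$, and therefore $[q]=(1-t)^{N+1}[1]$ in $K_0(T^G)$. The six-term sequence of (4) now reads

$$
\boxed{\;0\longrightarrow K_1(A^G)\longrightarrow R\xrightarrow{\ (1-t)^{N+1}\ }R\longrightarrow K_0(A^G)\longrightarrow0.\;} \tag{5}
$$

The map $R\to K_0(A^G)$ sends $1$ to $[1]$ and commutes with $t$.

### Parts 1 and 2

For trivial $G$, the middle map of (5) is the zero map $\mathbb Z\to\mathbb Z$. This proves part 1.

For $G=U(1)$, the middle map is injective, with cokernel $\mathbb Z[t]/((1-t)^{N+1})$. This group is free abelian on $1,t,\dots,t^N$, which proves part 2.

### Part 3

Call a finite column $\xi=(\xi_a)$ with entries in $A_m$ a *frame of degree $m$* if $\xi^*\xi=1$. The single element $w_0$ is a frame of degree $1$. The column $(q_nw_n^*)_{n=0}^N$ is a frame of degree $-1$, because (2) gives

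$$
\sum_{n=0}^N w_nq_nw_n^*=1-q=1\quad\text{in }A.
$$

(This telescoping sum also underlies the strong connection in [1].) If $\xi$ and $\eta$ are frames, so is $(\xi_a\eta_b)_{a,b}$, and the degrees add. Hence frames exist in every degree.

Let $\xi$ be a frame of degree $m$ and length $r$. Then $P=\xi\xi^*$ is a projection in $M_r(B)$. The map $x\mapsto x\xi^*$ is an isomorphism of left $B$-modules $A_m\to B^rP$, with inverse $y\mapsto y\xi$. Thus $A_m$ is finitely generated and projective, with class $[P]$.

The column $w_0\xi$ is a frame of degree $m+1$, and its projection is $w_0Pw_0^*$. Therefore

$$
[A_{m+1}]=t\,[A_m]\qquad(m\in\mathbb Z).
$$

We have $[A_0]=1$, and $t$ is invertible in $\mathbb Z[t]/((1-t)^{N+1})$ because $1-t$ is nilpotent. Hence $[A_m]=t^m$ for every $m\in\mathbb Z$.

Since $N\ge1$, we may reduce modulo $(1-t)^2$, where

$$
t^m\equiv1+m(t-1).
$$

So the class $[A_m]$ determines $m$, and it is an integer multiple of $[1]$ only when $m=0$. The modules $A_m$ are therefore pairwise stably non-isomorphic, and none with $m\ne0$ is stably free. In particular, the tautological module $A_{-1}$ is not stably free. ∎
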